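\documentclass[reqno]{amsart}

\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\BB}{\mathcal B}
\DeclareMathOperator{\dist}{dist}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short construction of the fractional catenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $0<s<1$, a surface $\Sigma=\partial E$ in $\R^3$ is called $s$-minimal when
$$
\text{p.v.}\int_{\R^3}\frac{\chi_E(y)-\chi_{E^c}(y)}{|x-y|^{3+s}}\,dy=0
\quad\text{at every } x\in\Sigma .
$$
For $s$ close to $1$, D\'avila, del Pino and Wei found a connected $s$-minimal surface of revolution that resembles the catenoid on bounded sets and the cone $|x_3|=r\sqrt{1-s}$ far away. We give a short, self-contained proof of their theorem, with smaller error terms. In conformal coordinates the fractional mean curvature is a Bessel potential of order $1-s$ of the classical mean curvature, plus a H\"older continuous term. Once this potential is inverted, an ordinary differential equation and Schauder's fixed point theorem complete the construction. The equation is never linearized.
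\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fractional minimal surfaces}

Let $0<s<1$ and let $E\subset\R^3$ be an open set whose boundary $\Sigma$ is of class $C^2$. The \emph{fractional mean curvature} of $\Sigma$ is
\begin{equation}\label{Hs}
H^s_\Sigma(x)=\lim_{\delta\to0}\int_{\R^3\setminus B(x,\delta)}
\frac{\chi_E(y)-\chi_{E^c}(y)}{|x-y|^{3+s}}\,dy,\qquad x\in\Sigma ,
\end{equation}
and $\Sigma$ is \emph{$s$-minimal} if $H^s_\Sigma\equiv0$. This curvature governs the motion of interfaces under long range diffusion, as studied by Caffarelli and Souganidis \cite{cs} and Imbert \cite{imbert}. Up to sign, it is also the first variation of the fractional perimeter of Caffarelli, Roquejoffre and Savin \cite{crs}. On a fixed surface, $(1-s)H^s_\Sigma$ tends to a multiple of the usual mean curvature as $s\to1$.

Complete $s$-minimal surfaces are hard to find. Besides planes, the examples in $\R^3$ include the surfaces of revolution of D\'avila, del Pino and Wei \cite{dpw}, the helicoid \cite{cdd}, and the unions of concentric spheres recently obtained by Gambicchia, Novaga and Talluri \cite{gnt}.

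\subsection{The fractional catenoid}

Write $r=\sqrt{x_1^2+x_2^2}$. The classical catenoid is
$$
C_1=\{|x_3|=f_C(r),\ r\ge1\},\qquad f_C(r)=\log\big(r+\sqrt{r^2-1}\big).
$$
The main theorem of \cite{dpw} deforms $C_1$ into an $s$-minimal surface when $s$ is close to $1$. The perturbation is singular, because the interaction between the two ends turns their logarithmic growth into linear growth. Cozzi and Valdinoci \cite{cv} later showed that sublinear growth is impossible. The purpose of this paper is to give an elementary proof of the theorem, in the following form.

\begin{teo}[The fractional catenoid]\label{teo1}
If $\ve=1-s>0$ is small enough, there is a connected, properly embedded $s$-minimal surface of revolution $C_s$, of class $C^{2,\alpha}$ with $\alpha=1/8$, such that
$$
\sup_{x\in C_s\cap B(0,2)}\dist(x,C_1)\le C\ve .
$$
In the region $r\ge2$ it is given by $|x_3|=f(r)$, where $f$ is increasing and
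$$
f(r)=
\begin{cases}
\log\big(r+\sqrt{r^2-1}\big)+O\Big(\dfrac{\ve r^2}{\log r}\Big)&\text{if } 2\le r\le \ve^{-1/2},\\[2mm]
r\sqrt\ve+O(|\log\ve|)+O(\ve r)&\text{if } r\ge\ve^{-1/2}.
\end{cases}
$$
All constants are independent of $\ve$ and $r$.
\end{teo}

Theorem 1 of \cite{dpw} has $\sqrt\ve/|\log\ve|$ in place of $\ve$ in the first estimate, and $r\sqrt\ve/|\log\ve|$ in place of both $\ve r^2/\log r$ and $\ve r$. It follows from the statement above, since $\ve\le\sqrt\ve/|\log\ve|$ and $\ve r/\log r\le C\sqrt\ve/|\log\ve|$ for $2\le r\le\ve^{-1/2}$. The results of \cite{dpw} on two-sheet surfaces and Lawson cones are not considered here.

\medskip
The only earlier proof we know is the original one. It glues an approximate solution, inverts the nonlocal Jacobi operator of that surface in weighted H\"older spaces, and proves Lipschitz bounds for the nonlinear remainder in order to apply the contraction principle. The last two steps take up most of the work. The recent construction of fractional minimal graphs by del Pino and Wei \cite{pw} follows the same plan. De Gaspari, Dipierro, Savin and Valdinoci \cite{ddsv} perturb minimal surfaces by means of barriers instead, but they work in a ball and require strict stability, which fails on large pieces of the catenoid.

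Our unknown is the classical mean curvature, or rather its scale invariant version $h$, regarded as a function of a conformal parameter $t\in\R$ on the profile curve. The surface is recovered from an initial value problem. We show that the equation $H^s_\Sigma=0$ can be written as
\begin{equation}\label{idea}
(1-\partial_t^2)^{-\ve/2}h=g,
\qquad g=\frac{\ve r}{\max\{1,|x_3|\}}+O(\ve).
\end{equation}
The operator on the left does not depend on the surface. Its inverse is explicit, and differs from the identity by $O(\ve)$ as a map from $C^{1/4}$ to $C^{1/8}$. Consequently the H\"older seminorm of $g$ only has to be bounded, not small, and rough estimates are enough for this. They also provide the compactness needed for Schauder's theorem, so we never have to estimate the difference between the curvatures of two surfaces. No regularity theory for nonlocal equations is used.

Several ingredients come from earlier work. From \cite{dpw} we take the model equation $\Delta f=\ve/f$ for the ends, which is behind \eqref{idea}, its derivation by splitting the curvature into an inner and an outer part, and its study by an energy in Emden--Fowler variables beyond the radius $|\log\ve|/\sqrt\ve$. See \cite{cdsv} for the role of such equations for more general surfaces. The expression of $H^s_\Sigma$ as a surface integral is well known, and Cabr\'e, Fall and Weth \cite{cfw} applied it to surfaces of revolution. Using the tangent angle to give a singular integral a linear, constant coefficient leading part is a familiar device for fluid interfaces, see Hou, Lowengrub and Shelley \cite{hls}. The heat kernel formulas for the powers of $1-\partial_t^2$ are classical \cite{stein,st}.

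\medskip
In Section~\ref{sect scheme} we state three propositions and deduce Theorem~\ref{teo1} from them. They are proved in Sections~\ref{sect ode}, \ref{sect error} and~\ref{sect linear}. The Appendix derives the surface integral for $H^s_\Sigma$.

\section{Scheme of the proof of Theorem \ref{teo1}}\label{sect scheme}

Throughout, $\ve=1-s$ is small and $L=|\log\ve|$. The positive constants $c$, $C$, and those implied by $O(\cdot)$, are absolute. For functions on $\R$ we write
$$
\|g\|=\sup|g|,\qquad [g]_\alpha=\sup_{t\ne\bar t}\frac{|g(t)-g(\bar t)|}{|t-\bar t|^\alpha},
$$
and we note that $[g]_{1/4}\le2\|g\|+[g]_1$. A dot denotes $d/dt$.

We describe a profile curve $(r(t),z(t))$ through its tangent angle $\theta(t)$:
\begin{equation}\label{ode}
\dot r=r\cos\theta,\quad \dot z=r\sin\theta,\quad \dot\theta+\sin\theta=h,
\qquad (r,z,\theta)(0)=(1,0,\tfrac\pi2).
\end{equation}
The surface it generates has the parametrization and unit normal
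$$
X(t,\vp)=(r\cos\vp,\,r\sin\vp,\,z),\qquad
\nu(t,\vp)=(-\sin\theta\cos\vp,\,-\sin\theta\sin\vp,\,\cos\theta).
$$
Its metric is $r^2(dt^2+d\vp^2)$, and the sum of its principal curvatures is $h/r$. The choice $h=0$ gives the catenoid: $r=\cosh t$, $z=t$, $\sin\theta=1/\cosh t$.

Let
$$
\BB=\{u\in C(\R):\ u\text{ is even},\ \|u\|\le\ve^{3/4}\}.
$$
Given $u\in\BB$, we solve \eqref{ode} with
\begin{equation}\label{def h}
h=V+u(t),\qquad V=\frac{\ve r}{\max\{1,|z|\}} .
\end{equation}
The resulting system is locally Lipschitz in $(r,z,\theta)$. Along a solution we have $r>0$, $|\dot r|\le r$, $|\dot z|\le r$ and $|\dot\theta|\le2+\ve r$. Hence there is a unique solution on all of $\R$. It depends continuously on $u$ with respect to locally uniform convergence. By uniqueness, $r$ is even and $z$, $\theta-\pi/2$ are odd. We call the surface $\Sigma_u$, and write $V_u$, $h_u$ for the even functions of $t$ given by \eqref{def h}.

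The first proposition says that all these surfaces have roughly the desired shape.

\begin{prop}\label{prop ode}
Let $u\in\BB$ and $\mu=\ve+\|u\|$. On $[-10,10]$ the functions $r,z,\theta$ and their first derivatives differ from those of the catenoid by $O(\mu)$. For $t>0$ we have $0<\theta<\pi/2$. The part of the curve where $t>0$ and $r\ge2$ is a graph $z=f(r)$ over $[2,\infty)$, and
\begin{equation}\label{shape}
\max\{1,c\sqrt\ve\,r\}\le f\le r,\qquad 0<f'\le\min\{1,Cf/r\}.
\end{equation}
Moreover
\begin{align}
|f-f_C|&\le C\Big(\mu r+\frac{\ve r^2}{\log r}\Big)&&\text{for } 2\le r\le L/\sqrt\ve,\label{near}\\
|f-\sqrt\ve\,r|&\le C(L+\mu r)&&\text{for } r\ge2.\label{far}
\end{align}
\end{prop}

In particular $z$ is an increasing bijection of $\R$. So $\Sigma_u$ is a connected, properly embedded $C^2$ surface. It bounds an open set $E$ containing the $x_3$-axis, and $\nu$ points into $E$. From \eqref{shape} and the inequality $|\dot V|\le V+V^2/\ve$, valid almost everywhere, we also get
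\begin{equation}\label{bounds}
\|V_u\|\le C\sqrt\ve,\quad [V_u]_1\le C,\quad \|h_u\|\le1,\quad \|\dot\theta\|\le2,
\quad \dot r\ge r/\sqrt2\ \text{ for } t\ge2 .
\end{equation}

Next we compute the fractional mean curvature of $\Sigma_u$. Let
$$
p_\lambda(t)=\frac{e^{-t^2/4\lambda}}{\sqrt{4\pi\lambda}},\qquad
G(t)=\frac1{\Gamma(\ve/2)}\int_0^\infty e^{-\lambda}p_\lambda(t)\,\lambda^{\ve/2-1}\,d\lambda .
$$
The function $G$ is the Bessel kernel of order $\ve$. It is even and positive, and has integral one.

\begin{prop}\label{prop error}
There is $\Lambda=\Lambda(\ve)>0$ such that for every $u\in\BB$
\begin{equation}\label{main id}
-\frac s2\,r(t)^s\,H^s_{\Sigma_u}(X(t,\vp))=\Lambda\,(G*h_u-g_u)(t),
\end{equation}
where $g_u$ is an even function with
$$
\|g_u-V_u\|\le C\ve,\qquad [g_u]_{1/4}\le C .
$$
If $u_n\to u$ locally uniformly in $\BB$, then $g_{u_n}\to g_u$ pointwise.
\end{prop}

The last proposition inverts the convolution with $G$.

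\begin{prop}\label{prop linear}
For bounded $g$ with $[g]_{1/4}<\infty$, set
\begin{equation}\label{def D}
Dg=g+\frac{\ve/2}{\Gamma(1-\ve/2)}\int_0^\infty e^{-\lambda}\,(g-p_\lambda*g)\,\lambda^{-1-\ve/2}\,d\lambda .
\end{equation}
Then $G*Dg=g$, and
$$
\|Dg-g\|+[Dg-g]_{1/8}\le C\ve\,[g]_{1/4}.
$$
If $g_n\to g$ pointwise and $\|g_n\|+[g_n]_{1/4}$ is bounded, then $Dg_n\to Dg$ pointwise.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{teo1}]
We use Schauder's theorem \cite[Corollary 11.2]{gt}: a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is precompact. The set $\BB$ is closed and convex in the Banach space of continuous functions with finite norm $\sup e^{-|t|}|u(t)|$. On $\BB$, convergence in this norm is the same as locally uniform convergence. Define
$$
T(u)=Dg_u-V_u=(Dg_u-g_u)+(g_u-V_u).
$$
The function $T(u)$ is even, and Propositions~\ref{prop error} and~\ref{prop linear} give
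\begin{equation}\label{T small}
\|T(u)\|\le C\ve\le\ve^{3/4}.
\end{equation}
The seminorms $[Dg_u-g_u]_{1/8}$, $[g_u]_{1/4}$ and $[V_u]_1$ are bounded independently of $u$. Hence $T(\BB)$ is an equicontinuous subset of $\BB$, and it is precompact by the Arzel\`a--Ascoli theorem. If $u_n\to u$, the same two propositions show that $T(u_n)\to T(u)$ pointwise, and so locally uniformly by equicontinuity. Therefore $T$ has a fixed point $u$.

For this $u$ we have $h_u=V_u+u=Dg_u$, so $G*h_u=g_u$. By \eqref{main id}, the surface $C_s=\Sigma_u$ is $s$-minimal. Since $h_u\in C^{1/8}$, it is of class $C^{2,1/8}$ by \eqref{ode}. Finally, \eqref{T small} gives $\mu\le C\ve$, and points of $C_s\cap B(0,2)$ have $|t|\le2$. The estimates of the theorem now follow from Proposition~\ref{prop ode}.
\end{proof}

\section{The ODE of the profile curve}\label{sect ode}

In this section we follow the solution of \eqref{ode}, \eqref{def h} through the neck, then up to the radius $r_1=L/\sqrt\ve$, and then to infinity. Observe that $\ve\le\mu\le2\ve^{3/4}$ and $L/2\le\log r_1\le L$.

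\begin{proof}[Proof of Proposition~\ref{prop ode}]
\textbf{The neck.}
On $[-10,10]$ we have $r\le e^{10}$ and thus $h=O(\mu)$. The first assertion follows from Gronwall's inequality. In particular $\theta$ decreases and stays positive on $[0,2]$, and $r$ reaches the value $2$ at a time $t_0\in(0,2)$. At that time $\theta=\pi/6+O(\mu)$ and $z=f_C(2)+O(\mu)\in(1,2)$.

Let $[t_0,t_*)$ be the maximal interval on which $0<\theta<\pi/4$. There $r/\sqrt2\le\dot r\le r$. We may therefore use $r\in[2,r_*)$ as the variable, and $r_*=\infty$ exactly when $t_*=\infty$. Put $z=f(r)$ and $w=r\sin\theta$. Then $0<f'<1$, so $1\le f\le r$. Since $\dot w=\dot r\,h$, we find
\begin{equation}\label{fw}
w'=\frac{\ve r}{f}+u,\qquad f'=\frac{w/r}{\sqrt{1-(w/r)^2}},\qquad w(2)=1+O(\mu).
\end{equation}
The catenoid $f_C$ satisfies the second equation with $w\equiv1$.

\medskip\noindent
\textbf{The logarithmic region.}
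Let $2\le r<\min\{r_*,r_1\}$. We shall use that $a/\log a\le2b/\log b$ for $2\le a\le b$. In particular
\begin{equation}\label{small}
\sqrt\ve\,r\le4\log r,\qquad \mu r\le2\ve^{1/4}L .
\end{equation}
From $w'\ge-\mu$ we get $w\ge1-C\mu r\ge1/2$. Then $f'\ge1/(2r)$, and so $f\ge\frac12\log r$. Inserting this bound in \eqref{fw} gives
\begin{equation}\label{w-1}
\frac{|w-1|}r\le C\Big(\mu+\frac{\ve r}{\log r}\Big)\le C\sqrt\ve .
\end{equation}
Thus $1/(2r_1)\le\sin\theta\le1/2+C\sqrt\ve$, which forces $r_*>r_1$. By \eqref{fw} we have $|f'-f_C'|\le C|w-1|/r$, and integrating \eqref{w-1} proves \eqref{near}. Combining \eqref{near} and \eqref{w-1} with \eqref{small}, we obtain
\begin{equation}\label{logs}
\tfrac12\log r\le f\le C\log r,\qquad \tfrac12\le w\le C\log r\qquad\text{on }[2,r_1].
\end{equation}
Since $rf'\le\sqrt2\,w$, the bounds \eqref{small} and \eqref{logs} imply \eqref{shape} and \eqref{far} on $[2,r_1]$.

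\medskip\noindent
\textbf{The conical region.}
For $r_1\le r<r_*$ set
$$
\sigma=\log(r/r_1),\qquad f=\sqrt\ve\,r\,\psi(\sigma),\qquad w=\sqrt\ve\,r\,v(\sigma),\qquad \delta=\mu/\sqrt\ve .
$$
Then $\sqrt\ve\le\delta\le2\ve^{1/4}$, and \eqref{fw} becomes
$$
\psi_\sigma=\frac v{\sqrt{1-\ve v^2}}-\psi,\qquad v_\sigma=\frac1\psi-v+O(\delta).
$$
Consider the energy
$$
W=\tfrac12(v-1)^2+\Phi(\psi),\qquad \Phi(\psi)=\psi-1-\log\psi\ge0 .
$$
By \eqref{logs}, $W(0)\le W_0$ for an absolute constant $W_0$. As long as $W\le W_0+1$, the quantities $\psi$, $1/\psi$, $v$ are bounded, $W$ is comparable to $(\psi-1)^2+(v-1)^2$, and
$$
W_\sigma=-(v-1)^2-\frac{(\psi-1)^2}{\psi}+O(\delta\sqrt W).
$$
Now $(\psi-1)^2/\psi=\Phi(\psi)+\Phi(1/\psi)$. The term $\Phi(1/\psi)$ is nonnegative, and it also equals $\Phi(\psi)+O(|\psi-1|^3)$. These two facts give, respectively,
\begin{equation}\label{energy}
W_\sigma\le-\tfrac12W+C\delta^2,\qquad W_\sigma\le-2W+CW^{3/2}+C\delta\sqrt W .
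\end{equation}
The first inequality yields $W\le W_0e^{-\sigma/2}+C\delta^2$, so $W$ never reaches $W_0+1$. It follows that $\sin\theta=\sqrt\ve\,v\le C\sqrt\ve$ and $w'=\sqrt\ve/\psi+u>0$ on $[r_1,r_*)$. Hence $r_*=\infty$, and the bounds on $\psi$, $1/\psi$, $v$ give \eqref{shape}.

Finally let $y=\sqrt{W+\delta^2}$, so that $y\le C(e^{-\sigma/4}+\delta)$. The second inequality in \eqref{energy} gives
$$
y_\sigma\le-y+Cy^2+C\delta\le-(1-Ce^{-\sigma/4})\,y+C\delta .
$$
Since $e^{-\sigma/4}$ is integrable on $(0,\infty)$, Gronwall's inequality shows that $y\le C(e^{-\sigma}+\delta)$. Therefore
$$
|f-\sqrt\ve\,r|=\sqrt\ve\,r\,|\psi-1|\le C\sqrt\ve\,(r_1+\delta r)=C(L+\mu r),
$$
which is \eqref{far}.
\end{proof}

\section{The fractional mean curvature of $\Sigma_u$}\label{sect error}

Here we prove Proposition~\ref{prop error}. Fix $u\in\BB$, and write $\Sigma=\Sigma_u$, $h=h_u$, $V=V_u$ and $x=X(t,0)$. By \eqref{surface} and rotational symmetry, the left hand side of \eqref{main id} equals
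\begin{equation}\label{split}
r(t)^s\int_\Sigma\frac{(x-y)\cdot\nu(y)}{|x-y|^{3+s}}\,dA(y)=I_i(t)+I_o(t).
\end{equation}
The inner part $I_i$ is the contribution of the points
$$
y=X(t+\tau,\vp),\qquad(\tau,\vp)\in Q=[-\pi,\pi]^2 .
$$
The outer part $I_o$ is the contribution of
$$
\Sigma_o=\{X(\bar t,\vp):\ |\bar t-t|>\pi\}.
$$
Both are even functions of $t$, because $\Sigma$ is symmetric about the plane $x_3=0$. We put $\rho=\sqrt{\tau^2+\vp^2}$.

The inner part produces the Bessel potential.

\begin{lemma}\label{lemma inner}
There is a number $\Lambda=\frac\pi{2\ve}+O(1)$, depending only on $\ve$, such that
$$
I_i=\Lambda\,G*h+R,\qquad \|R\|+[R]_{1/4}\le C .
$$
\end{lemma}

The outer part contains the interaction between the two ends.

\begin{lemma}\label{lemma outer}
We have $\|I_o+\frac\pi{2\ve}V\|\le C$ and $[I_o]_{1/4}\le C/\ve$.
\end{lemma}

Both proofs use the following geometric facts. We denote by $\hat y\in\R^2$ the horizontal projection of a point $y$.

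\begin{lemma}\label{lemma geom}
Let $t\ge0$.
\begin{itemize}
\item[(a)] For $(\tau,\vp)\in Q$ we have $|x-X(t+\tau,\vp)|\ge c\,r(t)\rho$.
\item[(b)] If $t\ge6$, then $\Sigma_o$ contains the patch
$$
S=\{(\hat y,-f(|\hat y|)):\ |\hat y-\hat x|<r(t)/2\},
$$
and $|x-y|\ge r(t)/2$ for $y\in\Sigma_o\setminus S$.
\item[(c)] $\dist(x,\Sigma_o)\ge\max\{1,c\sqrt\ve\,r(t)\}$.
\item[(d)] For $d\ge1$ and $\beta\ge1/2$ we have $\int_{\Sigma\setminus B(x,d)}|x-y|^{-2-\beta}\,dA\le Cd^{-\beta}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) With $\bar t=t+\tau$, the squared distance is
$$
(r(\bar t)-r(t))^2+(z(\bar t)-z(t))^2+4r(t)r(\bar t)\sin^2(\vp/2).
$$
Since $e^{-\pi}\le r(\bar t)/r(t)\le e^\pi$, the last term is at least $c\,r(t)^2\vp^2$. If $t\ge6$, the first term is at least $c\,r(t)^2\tau^2$ by \eqref{bounds}. If $t\le6$, the same is true of the second term, because $\dot z\ge1/2$ and $r\le C$ on $[-10,10]$.

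(b) As $r(t)/2\ge2$, the patch $S$ lies on the lower end of $\Sigma$, hence in $\Sigma_o$. Let $y=X(\bar t,\vp)\in\Sigma_o\setminus S$. If $\bar t\le-2$, then $y$ is on the graph of $-f$, and $|\hat y-\hat x|\ge r(t)/2$ by the definition of $S$. Otherwise $|\bar t|\le t-\pi$ or $\bar t\ge t+\pi$. Then \eqref{bounds} gives $r(\bar t)\le r(t-\pi)\le r(t)/2$ or $r(\bar t)\ge2r(t)$, with the same conclusion.

(c) If $t\le6$, then $r(t)\le C$, and $|z(\bar t)-z(t)|\ge\pi/2$ whenever $|\bar t-t|>\pi$. If $t\ge6$, use (b), \eqref{shape} and the fact that $|x-y|\ge z(t)$ on $S$.

(d) The surface consists of a neck of bounded area and two graphs of slope at most one. So its area in any ball of radius $d\ge1$ is at most $Cd^2$. Now sum over dyadic shells.
\end{proof}

By symmetry, (a), (c) and (d) also hold for $t<0$.

\begin{proof}[Proof of Lemma~\ref{lemma inner}]
For $(\tau,\vp)\in Q$ let
$$
Y=\frac{x-X(t+\tau,\vp)}{r(t)},\qquad N=\frac{r(t+\tau)^2}{r(t)^2}\;Y\cdot\nu(t+\tau,\vp),
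$$
so that $I_i=\int_QN|Y|^{-3-s}\,d\tau\,d\vp$. The vectors $X_t$, $X_\vp$ are orthogonal and have length $r$, and the second derivatives of $X$ are $O(r)$ by \eqref{bounds}. Together with Lemma~\ref{lemma geom}(a), this gives
\begin{equation}\label{Y}
|Y|=\rho+O(\rho^2),\qquad |Y|\ge c\rho .
\end{equation}
From \eqref{ode} we have the exact formula
$$
Y\cdot\nu=\int_0^\tau\frac{r(t+\sigma)}{r(t)}\sin\big(\theta(t+\tau)-\theta(t+\sigma)\big)\,d\sigma
+(1-\cos\vp)\sin\theta(t+\tau).
$$
The functions $\log r$ and $\theta$ have derivatives bounded by $2$. Hence, up to an error $O(|\tau|^3)$, the integral equals
$$
\int_0^\tau\big(\theta(t+\tau)-\theta(t+\sigma)\big)\,d\sigma=\int_0^\tau\sigma\,\dot\theta(t+\sigma)\,d\sigma .
$$
Substituting $\dot\theta=h-\sin\theta$, we arrive at
\begin{equation}\label{N}
N=N_0+O(\rho^3),\qquad
N_0=\int_0^\tau\sigma\,h(t+\sigma)\,d\sigma+\frac{\vp^2-\tau^2}2\,\sin\theta(t)=O(\rho^2).
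\end{equation}

\medskip\noindent
\textbf{The remainder.}
Let $P=N|Y|^{-3-s}-N_0\rho^{-3-s}$. By \eqref{Y} and \eqref{N}, $|P|\le C\rho^{-1}$ on $Q$. For fixed $(\tau,\vp)$, the $t$-derivatives of $Y$ and $N$ are bounded by $C$, since $|X_t|=r$, $|\dot r|\le r$ and $|\nu_t|\le2$. The same holds for $N_0$, because
$$
\frac d{dt}\int_0^\tau\sigma\,h(t+\sigma)\,d\sigma=\tau h(t+\tau)-\int_0^\tau h(t+\sigma)\,d\sigma
$$
for every continuous $h$. It follows that $|\partial_tP|\le C\rho^{-4}$, and so
$$
|P(t)-P(\bar t)|\le C\min\{\rho^{-1},|t-\bar t|\,\rho^{-4}\}\le C|t-\bar t|^{1/4}\rho^{-7/4}.
$$
As $\rho^{-7/4}$ is integrable on $Q$, the function $R_1=\int_QP$ satisfies $\|R_1\|+[R_1]_{1/4}\le C$.

\medskip\noindent
\textbf{The main term.}
The function $(\vp^2-\tau^2)\rho^{-3-s}$ is integrable on the square $Q$, and its integral vanishes by symmetry. Fubini's theorem then gives $\int_QN_0\rho^{-3-s}=k*h$, where $k(\sigma)=0$ for $|\sigma|\ge\pi$ and
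$$
k(\sigma)=|\sigma|\int_{Q\cap\{\tau>|\sigma|\}}\rho^{-3-s}\,d\tau\,d\vp
=a_s|\sigma|^{-s}-|\sigma|\,m(\sigma)\qquad\text{for }|\sigma|<\pi .
$$
Here we have compared with the integral over the whole half-plane $\{\tau>|\sigma|\}$, so that
$$
a_s=\frac1{1+s}\int_\R\frac{d\xi}{(1+\xi^2)^{(3+s)/2}}=\frac\pi4+O(\ve),\qquad
m(\sigma)=\int_{\{\tau>|\sigma|\}\setminus Q}\rho^{-3-s}\,d\tau\,d\vp .
$$
The kernel $G$ has the same singularity. Indeed, writing $e^{-\lambda}=1-(1-e^{-\lambda})$ in its definition, we get $\Gamma(\ve/2)\,G(\sigma)=b_s|\sigma|^{-s}-q(\sigma)$, where
$$
b_s=\frac{2^{s-1}\Gamma(s/2)}{\sqrt\pi}=1+O(\ve),\qquad
q(\sigma)=\int_0^\infty(1-e^{-\lambda})\,p_\lambda(\sigma)\,\lambda^{\ve/2-1}\,d\lambda .
$$
Both $m$ and $q$ are positive, decreasing in $|\sigma|$, and bounded by $C$. We choose
$$
\Lambda=\frac{a_s}{b_s}\,\Gamma(\ve/2)=\frac\pi{2\ve}+O(1)
$$
and put $\ell=k-\Lambda G$. For $|\sigma|<\pi$ the singular terms cancel, and $\ell=(a_s/b_s)q-|\sigma|m$. For $|\sigma|\ge\pi$ the function $\ell=-\Lambda G$ is monotone in $|\sigma|$. It is also $O(e^{-|\sigma|/2})$ there, since $\lambda+\sigma^2/4\lambda\ge|\sigma|/2+\sigma^2/8\lambda$. Thus both the $L^1$ norm and the total variation of $\ell$ are at most $C$. Consequently
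$$
\|\ell*h\|+[\ell*h]_1\le C\|h\|\le C,
$$
and the lemma holds with $R=R_1+\ell*h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma outer}]
We may assume $t\ge0$, and we abbreviate $r=r(t)$, $z=z(t)$. If $t\le6$, then $V/\ve\le r\le C$, and $|I_o|\le C$ by Lemma~\ref{lemma geom}(c),(d). So the first estimate holds in this range.

Let $t\ge6$. By Lemma~\ref{lemma geom}(b),(d), the set $\Sigma_o\setminus S$ contributes $O(1)$ to $I_o$. On $S$ we write
$$
y=(\hat x+\xi,-F(\xi)),\qquad F(\xi)=f(|\hat x+\xi|),\qquad |\xi|<r/2 .
$$
Then $F(0)=z$, $x-y=(-\xi,z+F)$ and $\nu\,dA=(-\nabla F,-1)\,d\xi$. The bound on $f'/f$ in \eqref{shape} gives first $0<F\le Cz$, and then $|\nabla F|\le Cz/r$. Hence
\begin{align*}
(x-y)\cdot\nu\,dA&=(\xi\cdot\nabla F-z-F)\,d\xi=-2z\,\big(1+O(|\xi|/r)\big)\,d\xi,\\
|x-y|^2&=|\xi|^2+(z+F)^2=(|\xi|^2+4z^2)\big(1+O(|\xi|/r)\big),
\end{align*}
and the last factor in the second line is at least $1/4$. Therefore
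\begin{align*}
\int_S\frac{(x-y)\cdot\nu}{|x-y|^{3+s}}\,dA
&=-\int_{\R^2}\frac{2z\,\big(1+O(|\xi|/r)\big)}{(|\xi|^2+4z^2)^{(3+s)/2}}\,d\xi\\
&=-\frac{2\pi}{1+s}\,(2z)^{-s}+O\Big(\frac{z^{1-s}}r\Big),
\end{align*}
where the added region $|\xi|\ge r/2$ has been absorbed in the term $O(|\xi|/r)$. Now $1\le r/z\le C\ve^{-1/2}$ by \eqref{shape}. Multiplying by $r^s$, we find
$$
I_o=-\frac{2\pi}{1+s}\Big(\frac r{2z}\Big)^s+O(1)
=-\frac{\pi r}{2z}\,\big(1+O(\ve L)\big)+O(1)=-\frac\pi{2\ve}V+O(1).
$$

For the second estimate we differentiate $I_o$ at any $t\ge0$. The variable $t$ enters through the factor $r^s$, through the point $x$, which moves with speed $r$, and through the limits of integration $\bar t=t\pm\pi$. Let $d=\dist(x,\Sigma_o)$. By Lemma~\ref{lemma geom}(d), the first two contributions are at most $C(r/d)^s$ and $C(r/d)^{1+s}$. The third consists of the integrals of $N|Y|^{-3-s}$ over the sides $\tau=\pm\pi$ of $Q$, which are $O(1)$. Lemma~\ref{lemma geom}(c) gives $r/d\le C\ve^{-1/2}$. Thus $\|I_o\|+\|\dot I_o\|\le C/\ve$, which bounds $[I_o]_{1/4}$.
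\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop error}]
By \eqref{split} and Lemma~\ref{lemma inner}, identity \eqref{main id} holds with the even function
$$
g_u=G*h-\frac{I_i+I_o}\Lambda=-\frac{R+I_o}\Lambda .
$$
Since $\Lambda=\frac\pi{2\ve}+O(1)$ and $\|V\|\le1$, Lemmas~\ref{lemma inner} and~\ref{lemma outer} give $\|g_u-V\|\le C\ve$ and $[g_u]_{1/4}\le C$.

Now let $u_n\to u$ locally uniformly, with $\ve$ and $t$ fixed. The corresponding functions $r,z,\theta,h$ converge locally uniformly, and $\|h_{u_n}\|\le1$. So $G*h_{u_n}(t)\to G*h_u(t)$. Written in the variables $(\bar t,\vp)$, the integrand of \eqref{split} converges almost everywhere. It remains to bound it by an integrable function independent of $n$. On the inner part it is at most $C\rho^{-1-s}$, by \eqref{Y} and \eqref{N}. On the outer part $|x-y|\ge1$, whence
$$
r(\bar t)\le r(t)+|x-y|\le(e^{|t|}+1)\,|x-y| .
$$
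The integrand there is thus at most a constant depending on $t$ times $r(\bar t)^{-s}$, and $r(\bar t)\ge c\,e^{|\bar t|/\sqrt2}$ by \eqref{bounds}. Dominated convergence gives $g_{u_n}(t)\to g_u(t)$.
\end{proof}

\section{Linear theory}\label{sect linear}

\begin{proof}[Proof of Proposition~\ref{prop linear}]
Since $p_\lambda$ is a probability density with $\int|t|^{1/4}p_\lambda\,dt=C\lambda^{1/8}$, we have
\begin{equation}\label{heat}
\|g-p_\lambda*g\|\le C\lambda^{1/8}[g]_{1/4},\qquad [g-p_\lambda*g]_{1/4}\le2[g]_{1/4}.
\end{equation}
Any function $\phi$ satisfies $[\phi]_{1/8}^2\le2\|\phi\|\,[\phi]_{1/4}$, so also
$$
[g-p_\lambda*g]_{1/8}\le C\lambda^{1/16}[g]_{1/4}.
$$
We insert these bounds in \eqref{def D}. The resulting integrals in $\lambda$ are bounded uniformly for $\ve\le1/16$, and the factor in front of them is $O(\ve)$. This proves the estimate. The assertion about $g_n$ follows from \eqref{heat} by dominated convergence.

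To prove that $G*Dg=g$, recall that for $0<a<1$ and $\zeta>0$
$$
\zeta^{-a}=\frac1{\Gamma(a)}\int_0^\infty e^{-\lambda\zeta}\lambda^{a-1}\,d\lambda,\qquad
\zeta^{a}=\frac a{\Gamma(1-a)}\int_0^\infty(1-e^{-\lambda\zeta})\,\lambda^{-1-a}\,d\lambda .
$$
The Fourier transform of $p_\lambda$ is $e^{-\lambda\xi^2}$. Hence, on Schwartz functions, convolution with $G$ is the Fourier multiplier $(1+\xi^2)^{-\ve/2}$, and $D$ is the multiplier $(1+\xi^2)^{\ve/2}$. They preserve the Schwartz class and are inverse to each other on it. As $G$ and $p_\lambda$ are even, Fubini's theorem gives, for every Schwartz function $\phi$,
$$
\int_\R(G*Dg)\,\phi=\int_\R Dg\,(G*\phi)=\int_\R g\,D(G*\phi)=\int_\R g\,\phi .
$$
Both $G*Dg$ and $g$ are continuous, so they coincide.
\end{proof}

\appendix

\section{The fractional mean curvature as a surface integral}

Let $\Sigma=\partial E$ be a properly embedded $C^2$ surface with at most quadratic area growth, and let $\nu$ be the unit normal pointing into $E$. We verify that
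\begin{equation}\label{surface}
H^s_\Sigma(x)=-\frac2s\int_\Sigma\frac{(x-y)\cdot\nu(y)}{|x-y|^{3+s}}\,dA(y),\qquad x\in\Sigma .
\end{equation}
Here the constants may depend on $\Sigma$, $x$ and $s$. The integral converges absolutely, by the area growth and because $(x-y)\cdot\nu(y)=O(|x-y|^2)$ near $x$.

The field $Z(y)=(x-y)|x-y|^{-3-s}$ has divergence $s|x-y|^{-3-s}$. Let $\Omega=B(x,M)\setminus B(x,\delta)$. We apply the divergence theorem in $E\cap\Omega$ and in $E^c\cap\Omega$, and subtract. The two terms on $\partial B(x,M)$ are $O(M^{-s})$. The surface divides $\partial B(x,\delta)$ into two parts whose areas differ by $O(\delta^3)$, so the terms on this sphere add up to $O(\delta^{1-s})$. We obtain
$$
s\int_\Omega\frac{\chi_E(y)-\chi_{E^c}(y)}{|x-y|^{3+s}}\,dy
=-2\int_{\Sigma\cap\Omega}Z\cdot\nu\,dA+O(\delta^{1-s})+O(M^{-s}).
$$
Letting $M\to\infty$ and $\delta\to0$ gives \eqref{surface}.

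\end{document}
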